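\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathcal{C}}
\newcommand{\zz}{\mathcal{Z}}
\newcommand{\SN}{\mathcal{S}}
\newcommand{\Sk}{\mathcal{K}}
\newcommand{\Al}{\mathcal{A}}
\newcommand{\kk}{\Bbbk}
\newcommand{\un}{\mathbf{1}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\co}{\colon}
\newcommand{\eps}{\varepsilon}
\newcommand{\hole}{\fill[gray!35] (0,0) circle (.25);}
\newcommand{\overp}{\draw[white,line width=5pt] (.35,0)--(1.2,0);
  \draw[very thick] (.25,0)--(1.2,0);}

\begin{document}

\title[Comparing two TQFTs on a Heegaard surface]{Comparing the state sum and surgery TQFTs on a Heegaard surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

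\begin{abstract}
We give a short proof of the theorem of Turaev and Virelizier: for a spherical fusion category $\cc$ of non-zero dimension over an algebraically closed field, the state sum TQFT of $\cc$ is isomorphic to the Reshetikhin--Turaev TQFT of the center $\zz(\cc)$. The skein algebra of $\zz(\cc)$ acts on the states of a surface on both sides, and a Dehn twist acts on both sides through the same element of this algebra. This reduces the theorem to the standard Heegaard splitting of the 3-sphere.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}\tableofcontents

\section*{Introduction}

A spherical fusion category $\cc$ of non-zero dimension over an algebraically closed field leads to a 3-dimensional topological quantum field theory (TQFT) in two ways. The state sum of Turaev--Viro \cite{TV} and Barrett--Westbury \cite{BW} starts from a triangulation and produces a TQFT $|\cdot|_\cc$. The construction of Reshetikhin--Turaev \cite{RT,Tu} starts from a surgery presentation and a modular category. It applies to the center $\zz(\cc)$, which is modular by M\"uger \cite{Mu}, and produces a TQFT $\tau_{\zz(\cc)}$. Turaev and Virelizier \cite{TVi1} proved that
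\begin{equation}\tag{1}\label{eq-main}
|M|_\cc=\tau_{\zz(\cc)}(M)
\end{equation}
for all closed oriented 3-manifolds $M$ and, more generally, that the two TQFTs are isomorphic. The purpose of this paper is to give a short proof of both statements, in all characteristics.

Formula~\eqref{eq-main} was first obtained for modular $\cc$ by Turaev \cite{Tu} and Walker \cite{Wa}, with a skein-theoretic proof in the $SU(2)$ case by Roberts \cite{Ro2}, and for subfactors in \cite{KSW}. The general proofs known to us begin by extending the state sum to a richer topological invariant, for which they establish a surgery formula. In \cite{TVi1,TVi2} this is an invariant of links and ribbon graphs in 3-manifolds, and the state spaces are computed by means of Hopf monads. Balsam and Kirillov \cite{BaK,Ba1,Ba2}, in characteristic zero, build an extended TQFT. Liu, Ming, Wang, and Wu \cite{LMWW1,LMWW2} construct an invariant of 3-manifolds with decorated separating surfaces and realize the center by tubes; once this theory is in place, \eqref{eq-main} follows quickly. Recently Bridges, Cui, and Geer \cite{BCG} proved a non-semisimple version of \eqref{eq-main} for closed manifolds, using an invariant of $\zz(\cc)$-colored graphs defined on Heegaard diagrams.

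Our proof uses no such extension. It checks no moves on triangulations, skeletons, or Heegaard diagrams, and it computes neither a basis nor the dimension of a state space. We work on one surface $\Sigma$ at a time. Ribbon graphs in $\Sigma\times[0,1]$ colored by $\zz(\cc)$ form an algebra, which acts both on $\tau_{\zz(\cc)}(\Sigma)$ and on the space of $\cc$-colored nets in $\Sigma$. A handlebody bounded by $\Sigma$ gives a vector in each of these modules, and both vectors are cyclic. It follows that a Dehn twist acts on both modules as the same element of the algebra. As Dehn twists generate the mapping class group, it remains to compare the two theories on the standard splitting of $S^3$, where they agree at sight. Besides M\"uger's theorem, which is needed to state the result, we quote only the Dehn--Lickorish theorem, the graphical calculus, and general properties of Reshetikhin--Turaev TQFTs. The independence of the state sum of the triangulation comes out as a by-product.

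The tools are known, and our contribution is the way in which they are combined. Nets on surfaces go back to Levin and Wen \cite{LW}; for the sliding and cutting operations we follow Kirillov \cite{Ki} and Bartlett \cite{Bar}. Reading a state sum on the boundary of a handlebody is the idea of Roberts' chain mail \cite{Ro2}; see \cite{CGPT,LMWW1,SS} for categories without braiding. Roberts \cite{Ro1} also realized Dehn twists by skein elements. The induced half braiding and the averaging used below are standard in the theory of the center \cite{Mu,BaK}. Other comparisons of nets with the center, on the level of surfaces, can be found in \cite{Ki,MSWY}.

Sections~\ref{s-cat} and~\ref{s-tqft} recall the categories and the two TQFTs, and Section~\ref{s-nets} sets up the calculus of nets. Section~\ref{s-main} states the main theorems and a key lemma. The theorems are deduced from this lemma in Section~\ref{s-ded}, and the lemma is proved in Section~\ref{s-key}.

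We fix an algebraically closed field $\kk$ and a spherical fusion category $\cc$ over $\kk$ with $D=\dim(\cc)\neq0$. Manifolds are compact, oriented, and piecewise linear, homeomorphisms preserve orientation, and surfaces are closed unless stated otherwise.

\section{Spherical fusion categories and their centers}\label{s-cat}

\subsection{Graphical calculus}
Let $I$ be a set of representatives of the simple objects of $\cc$, with $\un\in I$. The dimensions $d_i=\dim(i)=\dim(i^*)$ are non-zero, and $D=\sum_{i\in I}d_i^2$.

A \emph{net} on a surface is a finite embedded graph, possibly with circle components, whose edges are oriented and colored by objects of $\cc$ and whose vertices are colored by morphisms, as in the Penrose calculus. The space of possible colors of a vertex depends only on the cyclically ordered family of its legs. The part of a net inside a disk has a \emph{value}, which is a morphism of $\cc$. Since $\cc$ is spherical, a net $x$ on a 2-sphere has an isotopy invariant value $\FF(x)\in\kk$.

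The pairing $(p,q)\mapsto\tr(pq)$ between $\Hom_\cc(X,Y)$ and $\Hom_\cc(Y,X)$ is non-degenerate. A \emph{pair of dual vertices} is a pair of vertices colored by the tensor $\sum_a p_a\otimes q_a$, where $(p_a)$ and $(q_a)$ are dual bases. The number $\tr(pq)$ is the value of the net on $S^2$ obtained by joining the legs of $p$ to those of $q$. So this tensor does not depend on where the cyclic order of the legs is cut, or on which legs are viewed as inputs. Semisimplicity gives the \emph{fusion formula}
\begin{equation}\label{eq-fusion}
\id_X=\sum_{j\in I}d_j\sum_a q_a p_a,\qquad p_a\co X\to j,\quad q_a\co j\to X .
\end{equation}

\subsection{The center}
An object of $\zz=\zz(\cc)$ is an object $J$ of $\cc$ with a \emph{half braiding}: a natural isomorphism $\sigma_Y\co J\otimes Y\to Y\otimes J$ such that $\sigma_{Y\otimes Y'}=(\id_Y\otimes\sigma_{Y'})(\sigma_Y\otimes\id_{Y'})$. Morphisms of $\zz$ are the morphisms of $\cc$ commuting with the half braidings. Tensor products and dualities in $\zz$ are computed in $\cc$. By \cite[Theorem~1.2 and Proposition~5.18]{Mu}, the category $\zz$ is modular and both its Gauss sums are equal to $D$:
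\begin{equation}\label{eq-gauss}
\sum_{J\in\mathcal J}\theta_J^{\pm1}\dim(J)^2=D .
\end{equation}
Here $\mathcal J$ is a set of representatives of the simple objects of $\zz$, and $\theta_J\in\kk$ is the twist of $J$.

\begin{lem}\label{l-lift}
For every object $X$ of $\cc$ there are an object $(J,\sigma)$ of $\zz$ and morphisms $u\co X\to J$, $r\co J\to X$ of $\cc$ such that, for $z\in I$, the morphism $(\id_z\otimes r)\,\sigma_z\,(u\otimes\id_z)$ is $\id_X$ if $z=\un$ and is $0$ otherwise.
\end{lem}

\begin{proof}
Take the induced object $J=\bigoplus_{i\in I}i^*\otimes X\otimes i$. Define the component $i^*\otimes X\otimes i\otimes Y\to Y\otimes j^*\otimes X\otimes j$ of $\sigma_Y$ to be $d_j\sum_a\widehat q_a\otimes\id_X\otimes p_a$. Here $p_a\co i\otimes Y\to j$ and $q_a\co j\to i\otimes Y$ are dual bases, and $\widehat q_a\co i^*\to Y\otimes j^*$ is obtained by bending two legs of $q_a$. This is natural in $Y$, and $\sigma_\un=\id$. It is multiplicative, because decomposing $i\otimes Y$ into simple objects $j$ and then decomposing each $j\otimes Y'$ gives a decomposition of $i\otimes Y\otimes Y'$. Hence $\sigma_Y$ is invertible, its inverse being $\sigma_{Y^*}$ with two legs bent.

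Let $u$ and $r$ be the inclusion of, and the projection onto, the summand $i=\un$. For $z\neq\un$ the component $i=j=\un$ of $\sigma_z$ vanishes, since $\Hom_\cc(z,\un)=0$.
\end{proof}

\subsection{Skein modules}
By a \emph{ribbon graph} we mean a $\zz$-colored ribbon graph \cite[Chapter~I]{Tu}. Let $F$ be the Reshetikhin--Turaev functor of $\zz$. The \emph{skein module} $\Sk(N)$ of a 3-manifold $N$ is spanned by the isotopy classes of ribbon graphs in the interior of $N$, modulo the \emph{skein relations}: a linear combination of graphs which coincide outside a ball is zero if $F$ vanishes on the corresponding combination of their parts inside the ball.

For a surface $\Sigma$, the space $\Al(\Sigma)=\Sk(\Sigma\times[0,1])$ is an algebra, the product $yz$ being $y$ placed above $z$. If $\partial N=\Sigma$, then gluing a collar makes $\Sk(N)$ a left $\Al(\Sigma)$-module.

We need one skein relation, the Fenn--Rourke move. Suppose that an unknot with framing $\pm1$ encircles a bundle of parallel strands, and color it by
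$$\Omega=D^{-1}\sum_{J\in\mathcal J}\dim(J)\,J .$$
Then the unknot may be erased if the bundle is given a full twist of sign $\mp$. In any modular category this holds up to a factor equal to the Gauss sum (\cite[Section~II.3]{Tu}, \cite[Section~3.1]{BK}). By \eqref{eq-gauss}, our normalization of $\Omega$ cancels this factor.

\section{The two TQFTs}\label{s-tqft}

\subsection{Conventions}
A TQFT is a symmetric monoidal functor $Z$ from the category of surfaces and 3-cobordisms to finite-dimensional $\kk$-vector spaces. An isomorphism of TQFTs is a monoidal natural isomorphism. Homeomorphisms of surfaces act through their mapping cylinders. The cylinder over $\Sigma$, viewed as a cobordism $\Sigma\sqcup-\Sigma\to\emptyset$, gives a non-degenerate pairing $(\cdot,\cdot)$ between $Z(\Sigma)$ and $Z(-\Sigma)$.

\subsection{The state sum TQFT}\label{s-statesum}
Let $\Sigma$ be a triangulated surface, and let $G\subset\Sigma$ be the dual graph, with edges oriented arbitrarily. Let $V(\Sigma)$ be the direct sum, over all colorings of the edges of $G$ by $I$, of the tensor product of the spaces of colors of the vertices. Thus $V(\Sigma)$ is spanned by nets with underlying graph $G$.

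Let $M$ be a triangulated 3-manifold with $n$ vertices, and let $h\in V(-\partial M)$ be such a net. A simplex is \emph{inner} if it does not lie in $\partial M$. Co-orient the edges of $M$, using the orientation of $G$ for the edges in $\partial M$. Consider a coloring $c$ of the edges of $M$ by $I$ which extends the coloring given by $h$ on $\partial M$. For each tetrahedron $T$, the graph dual to the 1-skeleton of $T$ becomes a net $x_T$ on the sphere $-\partial T$. Its edges are colored by $c$, and a vertex lying in a triangle of $\partial M$ is colored by $h$. An inner triangle contributes one vertex to each of two nets $x_T$, and these form a pair of dual vertices. The state sum is the linear form on $V(-\partial M)$ given by
\begin{equation}\label{eq-statesum}
\langle M\rangle(h)=D^{-n}\sum_c\Big(\prod_e d_{c(e)}\Big)\prod_T\FF(x_T),
\end{equation}
where $e$ runs over all edges of $M$ and the sums over dual bases are understood. This is the state sum of \cite[Section~9]{TVi1} on the skeleton dual to the triangulation. For closed $M$ it is the invariant of \cite{BW}.

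By definition, $|\Sigma|_\cc$ is the image of a projector $\Pi$ of $V(\Sigma)$, given by the state sum of the cylinder, and cobordisms act by their state sums. We retain only the following from this definition. There are surjections $\Pi\co V(\Sigma)\to|\Sigma|_\cc$, compatible with disjoint unions, such that
\begin{equation}\label{eq-def}
|M|_\cc\circ\Pi=\langle M\rangle\quad\text{for every cobordism } M\co\Sigma\to\emptyset .
\end{equation}
Here $M$ carries any triangulation extending that of $\Sigma$.

\subsection{The surgery TQFT}
Let $\tau=\tau_{\zz(\cc)}$ be the Reshetikhin--Turaev TQFT of $\zz$, normalized by the square root $D$ of $\dim(\zz)$. By \eqref{eq-gauss} it has no anomaly. We use the following properties, which hold for any anomaly free modular category \cite[Chapters~II and~IV]{Tu}.
\begin{enumerate}
\item[(RT1)] The TQFT $\tau$ extends to cobordisms with ribbon graphs in their interior, and the extension respects the skein relations. In particular, $\Al(\Sigma)$ acts on $\tau(\Sigma)$.
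\item[(RT2)] $\tau(S^3,\Gamma)=D^{-1}F(\Gamma)$ for every ribbon graph $\Gamma\subset S^3$.
\item[(RT3)] For a handlebody $B$, the map $\Sk(B)\to\tau(\partial B)$, $\Gamma\mapsto\tau(B,\Gamma)$, is onto.
\end{enumerate}

\section{Nets on surfaces}\label{s-nets}

\subsection{The space of nets}
Let $\SN(\Sigma)$ be the vector space spanned by the isotopy classes of nets on $\Sigma$, modulo the \emph{local relations}: a linear combination of nets which coincide outside a disk is zero if the corresponding combination of their values in the disk is zero. Homeomorphisms act on $\SN(\Sigma)$ by moving the nets.

\begin{lem}\label{l-normal}
Let $G\subset\Sigma$ be a graph with oriented edges whose complement is a union of open disks. Then $\SN(\Sigma)$ is spanned by the nets with underlying graph $G$ and edge colors in $I$.
\end{lem}

\begin{proof}
A neighborhood of $G$ consists of disks around the vertices and bands around the edges. Push a given net into this neighborhood so that it meets each band in parallel strands. Apply \eqref{eq-fusion} in each band, and replace the part of the net in each disk by its value.
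\end{proof}

\subsection{The action of the skein algebra}
We allow a net to have crossings at which the upper strand is colored by an object of $\zz$. Such a crossing stands for a 4-valent vertex colored by the half braiding of the upper strand or by its inverse. When both strands are colored in $\zz$, this is the rule defining $F$. For a ribbon graph $\Gamma\subset\Sigma\times[0,1]$ and a net $x$, let $\Gamma x$ be the net obtained by laying a generic diagram of $\Gamma$ over $x$.

\begin{lem}
This rule defines an action of $\Al(\Sigma)$ on $\SN(\Sigma)$.
\end{lem}

\begin{proof}
Half braidings are natural and multiplicative, so an edge of $\Gamma$ may be moved over any vertex or turning point of $x$. The coupons, crossings, and turning points of $\Gamma$ are morphisms of $\zz$, so they may be moved over the edges of $x$. Hence the class of $\Gamma x$ is unchanged when $x$ and the diagram of $\Gamma$ are isotoped independently. We may therefore assume that a local relation for $x$ takes place in a disk missed by $\Gamma$, and that a Reidemeister move or a skein relation for $\Gamma$ takes place over a disk missed by $x$. In each case we get a local relation for $\Gamma x$. Associativity is clear.
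\end{proof}

\subsection{Sliding}
Let $\beta$ be a finite family of disjoint simple closed curves on $\Sigma$. Cut $\Sigma$ along $\beta$ and glue a disk, called a \emph{cap}, to each boundary circle. Denote the resulting surface by $\Sigma_\beta$. Let $\omega(\beta)$ be the linear combination of nets obtained by coloring each curve of $\beta$ with $\sum_{i\in I}d_i\,i$. It does not depend on the orientations of the curves. A small circle with this color has value~$D$.

\begin{lem}\label{l-slide}
Suppose that a net contains $\omega(\gamma)$, where the curve $\gamma$ is the lower strand at all its crossings. The class of the net is unchanged if an arc adjacent to $\gamma$ is replaced by its band sum with a parallel copy of $\gamma$, this copy passing under the same strands as $\gamma$.
\end{lem}

\begin{proof}
In the following picture $\omega(\gamma)$ is dashed, the thick line represents the upper strands, and the shaded region stands for the other side of $\gamma$, which need not be a disk.
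$$
\begin{tikzpicture}[baseline=-2pt]
\draw[dashed] (0,0) circle (.55); \hole
\draw (-.9,-1)--(-.9,1); \node[left] at (-.9,.8) {$X$}; \overp
\end{tikzpicture}
\;=\;\sum_{i,j\in I}d_id_j\;
\begin{tikzpicture}[baseline=-2pt]
\draw (0,0) circle (.55); \hole
\draw (-.9,1) to[out=-90,in=135] (135:.55);
\draw (-.9,-1) to[out=90,in=225] (225:.55);
\fill (135:.55) circle (2pt); \fill (225:.55) circle (2pt);
\node at (-.75,0) {$j$}; \node at (.55,.6) {$i$}; \overp
\end{tikzpicture}
\;=\;
\begin{tikzpicture}[baseline=-2pt]
\draw[dashed] (0,0) circle (.55); \hole
\draw (-.9,1) to[out=-90,in=180] (-.6,.8) -- (0,.8) arc (90:-90:.8)
 -- (-.6,-.8) to[out=180,in=90] (-.9,-1); \overp
\end{tikzpicture}
$$
The dots are dual vertices. For the first equality, fuse $X$ with the short arc of $\gamma$ by \eqref{eq-fusion}. For the second, start from the right-hand side, fuse $X$ with the long arc of $\gamma$, and pull the two new vertices apart along this arc, under the upper strands. This gives the middle term with the names $i,j$ exchanged.
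\end{proof}

If the picture lies in a disk, the same proof gives an equality of values in that disk.

Geometrically, a slide sweeps an arc across a cap of $\Sigma_\gamma$. Now, a net on $\Sigma_\beta$ can be pushed off the caps, uniquely up to isotopy and such sweeps. The disk of a local relation can be pushed off the caps too. So Lemma~\ref{l-slide} shows that there is a well-defined linear map
\begin{equation}\label{eq-glue}
\SN(\Sigma_\beta)\to\SN(\Sigma),\qquad x\mapsto x\cup\omega(\beta).
\end{equation}

\subsection{Cutting}
Let $\gamma\subset\Sigma$ be a simple closed curve transverse to a net $x$, and let $X$ be the tensor product of the colors met along $\gamma$ (dualized according to the directions). To \emph{cut} $x$ along $\gamma$ is to close the loose ends in the two caps of $\Sigma_\gamma$ by a pair of dual vertices, colored in $\Hom_\cc(X,\un)$ and $\Hom_\cc(\un,X)$.

\begin{lem}\label{l-cut}
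Cutting defines a linear map $\SN(\Sigma)\to\SN(\Sigma_\gamma)$. If $\Sigma$ is a sphere, then cutting turns $\FF(x)$ into the product of the values on the two spheres of $\Sigma_\gamma$.
\end{lem}

\begin{proof}
As noted in Section~\ref{s-cat}, the starting point on $\gamma$ is irrelevant. For a morphism $\phi\co X\to Y$, the dual bases associated with $X$ and $Y$ satisfy
$$\sum_a p^Y_a\phi\otimes q^Y_a=\sum_b p^X_b\otimes\phi\, q^X_b,$$
because both sides represent the map $\Hom_\cc(\un,X)\to\Hom_\cc(\un,Y)$ of composition with $\phi$. So a vertex or a turning point of $x$ may be moved through $\gamma$, and cutting is isotopy invariant. It respects a local relation, whose disk can be isotoped off $\gamma$. The last claim is the identity $\sum_a(\psi q_a)(p_a\phi)=\psi\phi$ for $\phi\co\un\to X$ and $\psi\co X\to\un$.
\end{proof}

\subsection{Systems of curves}\label{s-systems}
Let $\Sigma$ be connected. A family $\beta$ of disjoint simple closed curves is a \emph{system} if $\Sigma_\beta$ is a union of spheres. Let $s(\beta)$ be the number of these spheres, and call $\beta$ \emph{minimal} if $s(\beta)=1$. By the classification of surfaces, any two minimal systems are related by a homeomorphism of $\Sigma$.

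Attach 2-handles to $\Sigma\times[0,1]$ along $\beta\times\{0\}$ and fill the resulting spheres with balls. This gives a handlebody $B_\beta$ with boundary $\Sigma\times\{1\}=\Sigma$. We view $B_\beta$ as a cobordism $\emptyset\to\Sigma$ and $-B_\beta$ as a cobordism $\Sigma\to\emptyset$. Set
$$v_\beta=D^{-s(\beta)}\,\omega(\beta)\in\SN(\Sigma),\qquad w_\beta=\tau(B_\beta)(1)\in\tau(\Sigma).$$
Let $\eps_\beta\co\SN(\Sigma)\to\kk$ be the linear form which cuts a net along all curves of $\beta$ and multiplies the values of the resulting nets on spheres.

Every system $\beta$ contains a minimal system $\beta'$, and
\begin{equation}\label{eq-minimal}
v_\beta=v_{\beta'},\qquad \eps_\beta=\eps_{\beta'},\qquad B_\beta\cong B_{\beta'}\ \text{ relative to }\Sigma .
\end{equation}
Indeed, $\beta\setminus\beta'$ consists of $s(\beta)-1$ disjoint circles on the sphere $\Sigma_{\beta'}$. By \eqref{eq-glue}, each of them contributes a factor $D$ to $\omega(\beta)$. By Lemma~\ref{l-cut}, cutting along them does not change the value. Finally, they bound disjoint disks in the ball used to form $B_{\beta'}$.

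\section{Main theorems}\label{s-main}

The following two theorems are Theorems~11.1 and~11.2 of \cite{TVi1}.

\begin{thm}\label{t-closed}
Let $\cc$ be a spherical fusion category of non-zero dimension over an algebraically closed field. Every closed oriented 3-manifold $M$ satisfies $|M|_\cc=\tau_{\zz(\cc)}(M)$.
\end{thm}

\begin{thm}\label{t-tqft}
For such a category $\cc$, there is an isomorphism of TQFTs $|\cdot|_\cc\cong\tau_{\zz(\cc)}$.
\end{thm}

Both follow from a statement about a single surface.

\begin{lem}\label{l-key}
Let $\alpha$ and $\beta$ be systems on a connected surface $\Sigma$. Then
\begin{enumerate}
\item[(a)] $\Al(\Sigma)\,v_\beta=\SN(\Sigma)$;
\item[(b)] $\eps_\alpha(y\,v_\beta)=\tau(-B_\alpha)(y\,w_\beta)$ for all $y\in\Al(\Sigma)$.
\end{enumerate}
\end{lem}

The right-hand side of (b) is the Reshetikhin--Turaev invariant of the closed manifold with Heegaard diagram $(\Sigma,\alpha,\beta)$, with $y$ placed along the Heegaard surface. Theorem~\ref{t-closed} needs only the case $y=1$.

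\section{Deduction of Theorems~\ref*{t-closed} and~\ref*{t-tqft} from Lemma~\ref*{l-key}}\label{s-ded}

\subsection{The state sum of a manifold with boundary}
For a triangulated surface $\Sigma$ with $n(\Sigma)$ vertices, define $\iota\co V(\Sigma)\to\SN(\Sigma)$ by
$$\iota(h)=D^{-n(\Sigma)}\Big(\prod_e d_{c(e)}\Big)\,h ,$$
where $h$ is a net on the dual graph and the $c(e)$ are the colors of its edges. The map $\iota$ is onto by Lemma~\ref{l-normal}.

\begin{lem}\label{l-compare}
Let $M$ be a connected triangulated 3-manifold, and let $\Sigma_1,\dots,\Sigma_m$ be the components of $-\partial M$, where $m\geq0$. For each $k$, let $\beta^k$ be a minimal system on $\Sigma_k$, and let $h_k\in V(\Sigma_k)$ and $y_k\in\Al(\Sigma_k)$ satisfy $\iota(h_k)=y_k v_{\beta^k}$. Then
$$\langle M\rangle(h_1\otimes\dots\otimes h_m)=\tau(M)(y_1w_{\beta^1}\otimes\dots\otimes y_mw_{\beta^m}).$$
\end{lem}

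\begin{proof}
Consider the handle decomposition of $M$ dual to the triangulation. It has a 0-handle for each tetrahedron, a 1-handle for each inner triangle, a 2-handle for each inner edge, and a 3-handle for each of the $n_0$ inner vertices. The 0- and 1-handles form a connected handlebody $H$, the complement of a regular neighborhood of the 1-skeleton. Put $\Sigma=-\partial H$. The inner triangles meet $\Sigma$ in a system $\alpha$, and $H=-B_\alpha$. Let $\delta\subset\Sigma$ be the family of attaching circles of the 2-handles, that is, of meridians of the inner edges. Then $\Sigma_\delta$ is the disjoint union of $-\partial M$ and $n_0$ spheres.

Take a net $h\in V(-\partial M)$ and a coloring $c$ as in Section~\ref{s-statesum}. The net $h$ misses the caps of $\Sigma_\delta$, so $h$ and the curves $\delta$, colored by $c$, form a net on $\Sigma$. Each curve of $\alpha$ meets this net three times, once for each side of the triangle. Cutting along $\alpha$ produces exactly the nets $x_T$, with a pair of dual vertices for each inner triangle. In \eqref{eq-statesum}, the weights of the inner edges are supplied by $\omega(\delta)$, and those of the boundary vertices and edges by $\iota$. Therefore, for all $h\in V(-\partial M)$,
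\begin{equation}\label{eq-chain}
\langle M\rangle(h)=D^{-n_0}\,\eps_\alpha\big(\iota(h)\cup\omega(\delta)\big).
\end{equation}
By \eqref{eq-glue}, the right-hand side may be computed from any representative of $\iota(h)\in\SN(-\partial M)$.

Now let $h=h_1\otimes\dots\otimes h_m$. Push the curves $\beta^k$ and the diagrams of the $y_k$ off the caps of $\Sigma_\delta$. Then the $y_k$ together form an element $y\in\Al(\Sigma)$, and $\beta=\delta\cup\beta^1\cup\dots\cup\beta^m$ is a system on $\Sigma$ with $s(\beta)=n_0+m$. So $D^{-n_0}\iota(h)\cup\omega(\delta)=y\,v_\beta$, and Lemma~\ref{l-key}(b) gives
$$\langle M\rangle(h)=\eps_\alpha(y\,v_\beta)=\tau(H)(y\,w_\beta).$$
The last number is the invariant $\tau$ of the closed manifold $H\cup B_\beta$ containing $y$. The 2-handles along $\delta$ and $n_0$ of the balls of $B_\beta$ complete $H$ to $M$. The remaining handles fill each $\Sigma_k$ with the handlebody $B_{\beta^k}$. The element $y_k$ lies in a collar of $\Sigma_k$ and can be pushed into $B_{\beta^k}$. The claim now follows from the functoriality of~$\tau$.
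\end{proof}

\subsection{Proof of Theorem~\ref{t-closed}}
Both invariants are multiplicative under disjoint union. For connected $M$, apply Lemma~\ref{l-compare} with $m=0$. \qed

\subsection{Proof of Theorem~\ref{t-tqft}}
We use a variant of the uniqueness argument of \cite[Section~III.3]{Tu}. On each connected surface $\Sigma$ fix a triangulation and a minimal system $\beta$. Set
$$E(\Sigma)=\{(h,y)\in V(\Sigma)\oplus\Al(\Sigma)\;:\;\iota(h)=y\,v_\beta\},$$
and define $\pi\co E(\Sigma)\to|\Sigma|_\cc$ and $\pi'\co E(\Sigma)\to\tau(\Sigma)$ by $\pi(h,y)=\Pi(h)$ and $\pi'(h,y)=y\,w_\beta$. Every $h$ occurs in $E(\Sigma)$, by Lemma~\ref{l-key}(a), so $\pi$ is onto. Every $y$ occurs, since $\iota$ is onto. So $\pi'$ is onto, by (RT3) and the fact that a ribbon graph in $B_\beta$ can be pushed into the collar. Extend $E$, $\pi$, $\pi'$ to all surfaces by taking tensor products over the components. Formula~\eqref{eq-def} and Lemma~\ref{l-compare}, applied to each component of $M$, give
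\begin{equation}\label{eq-forms}
|M|_\cc\circ\pi=\tau(M)\circ\pi'\quad\text{for every cobordism } M\co\Sigma\to\emptyset .
\end{equation}

For the cylinder, this says that $(\pi e,\pi e')=(\pi'e,\pi'e')$ for all $e\in E(\Sigma)$ and $e'\in E(-\Sigma)$. Both pairings are non-degenerate and both maps are onto, so $\pi e=0$ if and only if $\pi'e=0$. Hence there is a unique isomorphism $\Phi\co|\Sigma|_\cc\to\tau(\Sigma)$ with $\Phi\pi=\pi'$. It is compatible with disjoint unions, is the identity for $\Sigma=\emptyset$, and preserves the pairings.

Finally, let $M\co\Sigma_0\to\Sigma_1$ be any cobordism, and let $\widehat M$ be the same manifold viewed as a cobordism $\Sigma_0\sqcup-\Sigma_1\to\emptyset$. For $\xi\in|\Sigma_0|_\cc$ and $\eta\in|{-\Sigma_1}|_\cc$, Formula~\eqref{eq-forms} gives
\begin{align*}
(\Phi|M|_\cc\,\xi,\Phi\eta)&=(|M|_\cc\,\xi,\eta)=|\widehat M|_\cc(\xi\otimes\eta)\\
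&=\tau(\widehat M)(\Phi\xi\otimes\Phi\eta)=(\tau(M)\Phi\xi,\Phi\eta).
\end{align*}
By non-degeneracy, $\Phi\circ|M|_\cc=\tau(M)\circ\Phi$. \qed

\subsection{Remark}
Lemmas~\ref{l-key} and~\ref{l-compare} do not use the topological invariance of the state sum. They imply it: by Lemma~\ref{l-key}(a), elements $y_k$ exist for any $h_k$, and the right-hand side in Lemma~\ref{l-compare} does not involve the inner simplices of $M$.

\section{Proof of Lemma~\ref*{l-key}}\label{s-key}

By \eqref{eq-minimal}, we may assume that all systems are minimal. Let $g$ be the genus of $\Sigma$, so that $\beta=\{\beta_1,\dots,\beta_g\}$.

\subsection{Proof of Claim (a)}
If $g=0$, every net lies in a disk and is a multiple of the empty net. Suppose that $g\geq1$. Choose a standard wedge of loops $a_1,b_1,\dots,a_g,b_g$ on $\Sigma$, based at a point $o$ and with complement a disk. We choose it so that $\beta_k$ is a parallel copy of $b_k$ which crosses $a_k$ once and misses the other loops. By Lemma~\ref{l-normal}, it is enough to show that a net $x$ on this wedge lies in $\Al(\Sigma)v_\beta$. We transform $x$ in three steps, without changing its class.

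Step 1: we insert $\omega(\beta)$. Let $X$ be the color of $a_k$, and let $J_k$, $u$, $r$ be given by Lemma~\ref{l-lift}. Place vertices $u$ and $r$ on $a_k$, on the two sides of $\beta_k$, color the arc between them by $J_k$, and insert $\omega(\beta_k)$ under this arc. By Lemma~\ref{l-lift}, only the color $\un$ of $\beta_k$ contributes, and its contribution is the original net. Move $u$ and $r$ along $a_k$ and absorb them into the vertex $o$. Do this for all $k$. Now each $a_k$ is colored by an object of $\zz$ and passes over $\omega(\beta_k)$.

Step 2: we remove the loops $b_k$. Slide $b_k$ over $\beta_k$, using Lemma~\ref{l-slide}. Since these curves are parallel, $b_k$ becomes a small loop at $o$, passing under $a_k$. Absorb it into the vertex. What remains is the wedge of the $a_k$, lying over $\omega(\beta)$. Its vertex is colored by some $\phi\in\Hom_\cc(\un,Y)$, where $(Y,\sigma)\in\zz$ is a tensor product of the $J_k$ and their duals.

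Step 3: we make the vertex a morphism of $\zz$. Add a small circle $\ell$, away from the net, in the form $D^{-1}\omega(\ell)=1$. This circle may be moved under the loops $a_k$ and, by Lemma~\ref{l-slide}, across the caps of $\Sigma_\beta$. Since $\Sigma_\beta$ is a sphere, we can move $\ell$ within $\Sigma_\beta\setminus\{o\}$ to a small circle around $o$, passing under all the legs. Let $\overline\phi\in\Hom_\cc(\un,Y)$ be the value of $\phi$ together with this circle. Sliding a strand of an arbitrary color $W$ over $\ell$ takes it from one side of $\overline\phi$ to the other, under the legs. This gives
$$\id_W\otimes\overline\phi=\sigma_W(\overline\phi\otimes\id_W),$$
which says that $\overline\phi$ is a morphism of $\zz$.

The wedge of the $a_k$, with the coupon $\overline\phi$, is thus the diagram of a ribbon graph $\Gamma$, and $x=\Gamma\,\omega(\beta)=D\,\Gamma v_\beta$. \qed

\subsection{Ribbon graphs in a handlebody}

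\begin{lem}\label{l-handle}
There is an $\Al(\Sigma)$-linear map $\Sk(B_\beta)\to\SN(\Sigma)$ which sends each ribbon graph $\Gamma\subset\Sigma\times[0,1]\subset B_\beta$ to $\Gamma v_\beta$.
\end{lem}

\begin{proof}
The complement of the collar $\Sigma\times[0,1]$ in $B_\beta$ is a regular neighborhood of a graph $K$ whose edges are the co-cores of the 2-handles. By general position, a ribbon graph, as well as the ball of a skein relation, can be pushed off $K$ and then into the collar. During a generic isotopy in $B_\beta$, a ribbon graph meets $K$ finitely many times, and each time one of its edges crosses an edge of $K$. Up to isotopy in the collar, such a crossing consists in lowering a small arc of $\Gamma$ below the rest of $\Gamma$ and sweeping it across a cap of $\Sigma_\beta$. By Lemma~\ref{l-slide}, this does not change $\Gamma v_\beta$. So the map is well defined, and it is clearly $\Al(\Sigma)$-linear.
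\end{proof}

\subsection{The action of homeomorphisms}

\begin{lem}\label{l-twist}
For every homeomorphism $f$ of $\Sigma$ there is an element $z\in\Al(\Sigma)$ such that $f$ acts as multiplication by $z$ both on $\SN(\Sigma)$ and on $\tau(\Sigma)$.
\end{lem}

\begin{proof}
By the Dehn--Lickorish theorem (\cite{Li}, \cite[Chapter~4]{FM}), $f$ is isotopic to a product of Dehn twists, of either direction, along non-separating curves. So we may assume that $f$ is one such twist, along a curve $\gamma$. Complete $\gamma$ to a minimal system $\mu$. Then $\gamma$ bounds a disk in $B_\mu$, and $f$ extends to the twist $\widetilde f$ of $B_\mu$ along this disk, with $\widetilde f=f\times\id$ on the collar.

On a ribbon graph transverse to the disk, $\widetilde f$ inserts a full twist in the bundle of strands crossing the disk. The sign $\epsilon$ of this twist depends only on $f$. Let $z\in\Al(\Sigma)$ be the knot $\gamma\times\{\frac12\}$, colored by $\Omega$ and with framing $-\epsilon$ relative to the surface. The Fenn--Rourke move says that
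$$\widetilde f(\Gamma)=z\,\Gamma\quad\text{for all }\Gamma\in\Sk(B_\mu).$$

Consider the maps $\Sk(B_\mu)\to\SN(\Sigma)$ of Lemma~\ref{l-handle} and $\Sk(B_\mu)\to\tau(\Sigma)$ of (RT3). Both are $\Al(\Sigma)$-linear. Both intertwine $\widetilde f$ with $f$: the first because $f(v_\mu)=v_\mu$, and the second because $\tau$ is a TQFT. Both are onto: the first by Claim~(a), and the second by (RT3). Hence $f$ acts as $z$ on both targets.
\end{proof}

\subsection{Proof of Claim (b)}
Let $Q\subset\mathbb R^2$ be a disk with $g$ holes, and let $B=Q\times[-1,1]\subset\mathbb R^3\subset S^3$. Identify $\Sigma$ with $\partial B$ so that the curves $\alpha_1,\dots,\alpha_g$ of $\alpha$ are the boundaries of the holes of $Q\times\{0\}$. Join the holes to the outer boundary of $Q$ by disjoint arcs $l_1,\dots,l_g$. The curves $\lambda_k=\partial(l_k\times[-1,1])$ form a minimal system $\lambda$, and $\lambda_k$ meets $\alpha$ in a single point, which lies on $\alpha_k$. We have $B=B_\lambda$, and the closure of $S^3\setminus B$ is $-B_\alpha$.

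First we prove (b) for $\beta=\lambda$ and $y$ a ribbon graph $\Gamma$. By Lemma~\ref{l-handle} and (RT1), both sides depend only on the isotopy class of $\Gamma$ in $B$. So we may assume that $\Gamma$ lies in the collar of the top face $Q\times\{1\}$, where it is given by a planar diagram. This diagram misses $\alpha$, so the net $\Gamma\,\omega(\lambda)$ meets $\alpha_k$ only once, on $\lambda_k$. As $\Hom_\cc(\un,i)=0$ for $i\neq\un$, cutting along $\alpha$ kills all the terms except the one in which every $\lambda_k$ has the color $\un$. This term is the planar diagram of $\Gamma$, drawn on the sphere $\Sigma_\alpha$, and its value is $F(\Gamma)$. By (RT2),
$$\eps_\alpha(\Gamma v_\lambda)=D^{-1}F(\Gamma)=\tau(S^3,\Gamma)=\tau(-B_\alpha)(\Gamma w_\lambda).$$
By linearity, (b) holds for $\beta=\lambda$ and all $y$.

An arbitrary minimal system has the form $\beta=f(\lambda)$ for a homeomorphism $f$ of $\Sigma$, and $f$ extends to a homeomorphism $B_\lambda\to B_\beta$. With $z$ as in Lemma~\ref{l-twist}, we get $v_\beta=f(v_\lambda)=z\,v_\lambda$ and $w_\beta=f(w_\lambda)=z\,w_\lambda$. Therefore
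$$\eps_\alpha(y\,v_\beta)=\eps_\alpha(yz\,v_\lambda)=\tau(-B_\alpha)(yz\,w_\lambda)=\tau(-B_\alpha)(y\,w_\beta).$$
This proves Lemma~\ref{l-key}. \qed

\begin{thebibliography}{LMWW2}

\bibitem[BK]{BK} B. Bakalov, A. Kirillov, Jr., \emph{Lectures on tensor categories and modular functors}, Amer. Math. Soc., 2001.

\bibitem[Ba1]{Ba1} B. Balsam, \emph{Turaev--Viro invariants as an extended TQFT II}, arXiv:1010.1222.

\bibitem[Ba2]{Ba2} B. Balsam, \emph{Turaev--Viro invariants as an extended TQFT III}, arXiv:1012.0560.

\bibitem[BaK]{BaK} B. Balsam, A. Kirillov, Jr., \emph{Turaev--Viro invariants as an extended TQFT}, arXiv:1004.1533.

\bibitem[BW]{BW} J. Barrett, B. Westbury, \emph{Invariants of piecewise-linear 3-manifolds}, Trans. Amer. Math. Soc. 348 (1996), 3997--4022.

\bibitem[Bar]{Bar} B. Bartlett, \emph{Three-dimensional TQFTs via string-nets and two-dimensional surgery}, Quantum Topol. 17 (2026), 509--533.

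\bibitem[BCG]{BCG} N. Bridges, S. Cui, N. Geer, \emph{Chromatic spherical and renormalized Reshetikhin--Turaev invariants for Drinfeld centers}, arXiv:2611.06708.

\bibitem[CGPT]{CGPT} F. Costantino, N. Geer, B. Patureau-Mirand, V. Turaev, \emph{Kuperberg and Turaev--Viro invariants in unimodular categories}, Pacific J. Math. 306 (2020), 421--450.

\bibitem[FM]{FM} B. Farb, D. Margalit, \emph{A primer on mapping class groups}, Princeton Univ. Press, 2012.

\bibitem[KSW]{KSW} Y. Kawahigashi, N. Sato, M. Wakui, \emph{$(2+1)$-dimensional topological quantum field theory from subfactors and Dehn surgery formula for 3-manifold invariants}, Adv. Math. 195 (2005), 165--204.

\bibitem[Ki]{Ki} A. Kirillov, Jr., \emph{String-net model of Turaev--Viro invariants}, arXiv:1106.6033.

\bibitem[LW]{LW} M. Levin, X.-G. Wen, \emph{String-net condensation: a physical mechanism for topological phases}, Phys. Rev. B 71 (2005), 045110.

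\bibitem[Li]{Li} W. B. R. Lickorish, \emph{A finite set of generators for the homeotopy group of a 2-manifold}, Proc. Cambridge Philos. Soc. 60 (1964), 769--778.

\bibitem[LMWW1]{LMWW1} Z. Liu, S. Ming, Y. Wang, J. Wu, \emph{3-alterfolds and quantum invariants}, arXiv:2307.12284.

\bibitem[LMWW2]{LMWW2} Z. Liu, S. Ming, Y. Wang, J. Wu, \emph{Alterfold topological quantum field theory}, arXiv:2312.06477.

\bibitem[Mu]{Mu} M. M\"uger, \emph{From subfactors to categories and topology II. The quantum double of tensor categories and subfactors}, J. Pure Appl. Algebra 180 (2003), 159--219.

\bibitem[MSWY]{MSWY} L. M\"uller, C. Schweigert, L. Woike, Y. Yang, \emph{The Lyubashenko modular functor for Drinfeld centers via non-semisimple string-nets}, arXiv:2312.14010.

\bibitem[RT]{RT} N. Reshetikhin, V. Turaev, \emph{Invariants of 3-manifolds via link polynomials and quantum groups}, Invent. Math. 103 (1991), 547--597.

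\bibitem[Ro1]{Ro1} J. Roberts, \emph{Skeins and mapping class groups}, Math. Proc. Cambridge Philos. Soc. 115 (1994), 53--77.

\bibitem[Ro2]{Ro2} J. Roberts, \emph{Skein theory and Turaev--Viro invariants}, Topology 34 (1995), 771--787.

\bibitem[SS]{SS} M.-N. Steffen, C. Schweigert, \emph{A boundary characterization of Turaev--Viro TQFTs}, arXiv:2508.13759.

\bibitem[Tu]{Tu} V. Turaev, \emph{Quantum invariants of knots and 3-manifolds}, de Gruyter, 1994.

\bibitem[TVi1]{TVi1} V. Turaev, A. Virelizier, \emph{On two approaches to 3-dimensional TQFTs}, arXiv:1006.3501.

\bibitem[TVi2]{TVi2} V. Turaev, A. Virelizier, \emph{Monoidal categories and topological field theory}, Progress in Mathematics 322, Birkh\"auser, 2017.

\bibitem[TV]{TV} V. Turaev, O. Viro, \emph{State sum invariants of 3-manifolds and quantum $6j$-symbols}, Topology 31 (1992), 865--902.

\bibitem[Wa]{Wa} K. Walker, \emph{On Witten's 3-manifold invariants}, preprint, 1991.

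\end{thebibliography}

\end{document}
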